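\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Matui--Sato theorem\\ on decomposition rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matui and Sato proved that a unital, separable, simple, nuclear, quasidiagonal
$\mathrm C^*$-algebra with a unique tracial state and strict comparison has
decomposition rank at most three. We give a short direct proof, which yields the
optimal bound one. Its only deep input is Connes' theorem that injective
II$_1$ factors are hyperfinite. It uses no Jiang--Su or UHF absorption, no
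comparison theory in relative commutants, no stable rank and no $KK$-theory.
They are replaced by one explicit unitary, built from $2\times2$ rotations by an
Eilenberg swindle.
\end{abstract}

\section{Introduction}

We prove the following theorem. With the bound $3$ in place of $1$, it is the
main result of Matui and Sato \cite[Theorem 1.1]{MS14}.

\begin{theorem}\label{main}
Let $A$ be a unital, separable, simple $\mathrm C^*$-algebra with a unique
tracial state. If $A$ is nuclear, quasidiagonal and has strict comparison, then
$\dr(A)\le1$.
\end{theorem}

\subsection*{Previous work}

The proof in \cite{MS14} starts from the theorem of \cite{MS12} that $A$, if
infinite-dimensional, absorbs the Jiang--Su algebra $\cZ$. It establishes a
relative form of property (SI), and uses it to determine the traces of a relative
commutant and to compare projections there. Together with Connes' theorem and
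R{\o}rdam's stable rank theorem, this gives the bound $1$ for the tensor product
of $A$ with the universal UHF algebra. A construction in dimension drop algebras
then gives $\dr(A)\le3$. Sato, White and Winter \cite{SWW} obtained nuclear
dimension at most $3$ without quasidiagonality.

The optimal bound $1$ is due to Bosa, Brown, Sato, Tikuisis, White and Winter
\cite[Theorem F]{BBSTWW}, again in combination with \cite{MS12}. They classify
certain order zero maps into ultrapowers of $\cZ$-stable algebras. This uses
property (SI) for order zero maps, strict comparison in relative commutants, and
a version of the Robert--Santiago classification of positive elements by the
Cuntz semigroup. Their result was extended to arbitrary trace simplices in
\cite[Theorem B]{CETWW}.

Several preprints of 2026 go further in generality. They remove all restrictions
on traces from the passage from strict comparison to $\cZ$-stability
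\cite{EHSSTW,OAI1,Thiel}, announce that $B\otimes\cZ$ has nuclear dimension at
most one for every separable nuclear $B$ \cite{OAI2}, and announce that
quasidiagonality is automatic in Theorem~\ref{main} \cite{Lin}. We use none of
these results. To my knowledge, every previous route from strict comparison to
Theorem~\ref{main} passes through $\cZ$-stability.

\subsection*{What is new}

The statement of Theorem~\ref{main} is known; the contribution is the proof. Let
$A_\omega$ be the norm ultrapower of $A$, let $J$ be its trace-kernel ideal, and
let $q\colon A_\omega\to A_\omega/J$ be the quotient map. We give an elementary
proof of the following statement.

\begin{theorem}\label{unique}
Let $A$ be unital, separable, simple, nuclear and infinite-dimensional, with a
unique tracial state and strict comparison. Let $h\in A_\omega\cap A'$ be a
positive contraction such that $q(h)$ has spectrum $[0,1]$. Let
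$\beta\colon A\to A_\omega$ be a completely positive contractive order zero map
with $\beta(a)-ha\in J$ for all $a\in A$. Then for every finite $F\subset A$ and
$\eps>0$ there is a unitary $u\in1+J$ with
\[
 \|u^*\beta(a)u-ha\|<\eps\qquad(a\in F).
\]
\end{theorem}

The unitary is $u=1+V(W-1)V^*$. Here $W$ is a product of two direct sums of
$2\times2$ rotations, which solves the problem in a matrix algebra over
$A_\omega$ (Section~\ref{s:swindle}). Since $W-1$ has entries in $J$, strict
comparison provides a row $V$ that moves it back into $A_\omega$
(Sections~\ref{s:absorb} and~\ref{s:unique}). Theorem~\ref{main} follows by
writing $a=ha+(1-h)a$: by Connes' theorem, each summand agrees modulo $J$ with an
order zero map that factors through matrix algebras (Section~\ref{s:main}).

Thus both main stages of the earlier proofs, the $\cZ$-stability theorem and the
structure theory of relative commutants, are removed. No result of
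\cite{MS12,MS14} or of the later work on the Toms--Winter conjecture listed above
is used. The general facts that we quote are stated in Section~\ref{s:facts}.

\subsection*{Sources of the ideas}

The splitting $a=ha+(1-h)a$, and the plan of comparing each summand with a matrix
model, come from \cite{BBSTWW}, building on \cite{MS14,SWW}. Lemma~\ref{unit} and
its use for lifting central elements are due to Kirchberg and R{\o}rdam
\cite{KR}. Section~\ref{s:absorb} adapts to cones the pure state technique of
Kirchberg and of Matui and Sato's proof of property (SI) \cite{MS12}. The swindle
is in the spirit of Voiculescu's proof that cones are quasidiagonal \cite{Voi},
and slowly decreasing weights also occur in \cite[Lemma 2.1]{MS14}.

Deducing uniqueness of lifts along $q$ from stable uniqueness and absorption is
Schafhauser's strategy \cite{Sch}; see also \cite{CGSTW}. There the stable
uniqueness comes from $KK$-theory. A close analogue of Theorem~\ref{unique}, for
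full extensions by stable ideals of finite nuclear dimension, was recently proved
by Evington, Faurot and Schafhauser \cite[Theorem D]{EFS} using Szab\'o's
$KK$-uniqueness theorem \cite{Sza}. In our proof the role of $KK$-theory is played
by the few lines of Lemma~\ref{swindle}.

\section{Conventions and standard facts}\label{s:facts}

We write c.p.c.\ for completely positive contractive, and u.c.p.\ for unital
completely positive. A c.p.c.\ map has \emph{order zero} if it preserves
orthogonality of positive elements.

The inequality $\dr(A)\le1$ means the following \cite{KW}. For every finite
$F\subset A$ and $\eps>0$ there are finite-dimensional $\mathrm C^*$-algebras
$B_0,B_1$ and c.p.c.\ maps $\Phi\colon A\to B_0\oplus B_1$ and
$\Psi\colon B_0\oplus B_1\to A$ such that each $\Psi|_{B_i}$ has order zero and
$\|\Psi\Phi(a)-a\|<\eps$ for $a\in F$.

A simple finite-dimensional algebra has decomposition rank zero. So
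\emph{from now on $A$ is as in Theorem~\ref{unique}}, with tracial state $\tau$.
Extend $\tau$ to the unnormalized trace on $M_m(A)$ and put
$d_\tau(a)=\lim_k\tau(a^{1/k})$ for $a\ge0$. \emph{Strict comparison} means that
if $a,b\in M_m(A)$ are positive and $d_\tau(a)<d_\tau(b)$, then $a$ is a norm
limit of elements $r^*br$ with $r\in M_m(A)$.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Put $\|a\|_2=\tau(a^*a)^{1/2}$ and
\[
 A_\omega=\ell^\infty(A)/\{(a_n):\lim_{n\to\omega}\|a_n\|=0\},\qquad
 J=\{(a_n)\in A_\omega:\lim_{n\to\omega}\|a_n\|_2=0\}.
\]
We regard $A$ as a subalgebra of $A_\omega$ and of the II$_1$ factor
$\cM=\pi_\tau(A)''$. By Kaplansky's density theorem, $A_\omega/J$ is the tracial
ultrapower $\cM^\omega$, which is again a II$_1$ factor. Positive contractions and
unitaries in these ultrapowers have representing sequences of the same kind.
Elements of $A_\omega$ multiply rows and matrices over $A_\omega$ entrywise.

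We use the following facts.

\begin{itemize}
\item[(F1)] \emph{Order zero maps} \cite{WZ09,Lor}. Let $\iota\in C_0(0,1]$ be the
identity function. If $\gamma\colon B\to D$ is c.p.c.\ order zero, there is a
unique $*$-homomorphism
$\hat\gamma\colon C_0(0,1]\otimes B\to\mathrm C^*(\gamma(B))$ with
$\hat\gamma(\iota\otimes b)=\gamma(b)$. If $B$ is finite-dimensional, then
$\gamma$ has a c.p.c.\ order zero lift along any surjective $*$-homomorphism onto
$D$.

\item[(F2)] \emph{Pure states} (Kadison; see \cite[\S3.13]{Ped}). Let $\varphi$ be
a pure state of $A$, with GNS triple $(\pi,H,\xi)$ and left kernel
$L=\{x:\varphi(x^*x)=0\}$. Then $\pi(A)\xi=H$ and $\ker\varphi=L+L^*$.

\item[(F3)] \emph{Glimm's lemma, matrix form} \cite[\S II.5]{Dav}. Let
$B\subset\mathcal B(H)$ be a separable unital $\mathrm C^*$-algebra containing no
non-zero compact operator. Every u.c.p.\ map $B\to M_p$ is a point-norm limit of
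maps $b\mapsto v^*bv$, where $v\colon\mathbb C^p\to H$ is an isometry.

\item[(F4)] \emph{Connes' theorem} \cite{Con}. Since $A$ is nuclear, $\cM$ is
injective, and hence contains an increasing sequence of unital matrix subalgebras
with $\|\cdot\|_2$-dense union.

\item[(F5)] \emph{The diagonal argument} \cite[Lemma 3.1]{KR}. Given sets $X_n$
and functions $f_{j,n}\colon X_n\to[0,\infty)$ for $j,n\in\mathbb N$, put
$f_j(x)=\lim_{n\to\omega}f_{j,n}(x_n)$ for $x\in\prod_nX_n$. If for every $k$ some
$x$ satisfies $f_1(x),\dots,f_k(x)<1/k$, then some $x$ satisfies $f_j(x)=0$ for
all $j$.

\item[(F6)] \emph{Unital forms of the hypotheses} \cite[Chapters 2, 3 and 7]{BO}.
By nuclearity, $\mathrm{id}_A$ is a point-norm limit of compositions of u.c.p.\
maps $A\to M_k\to A$. If $A$ is quasidiagonal, there are u.c.p.\ maps
$\rho_n\colon A\to M_{k_n}$ with $\|\rho_n(ab)-\rho_n(a)\rho_n(b)\|\to0$ for all
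$a,b\in A$.
\end{itemize}

\begin{lemma}\label{unit}
For every separable $\mathrm C^*$-subalgebra $E\subset A_\omega$ there is a
positive contraction $e\in J$ which commutes with $E$ and satisfies $ex=x$ for all
$x\in E\cap J$.
\end{lemma}

\begin{proof}
Take dense sequences $(b_j)$ in $E$ and $(x_j)$ in $E\cap J$. An approximate unit
of $E\cap J$ that is quasicentral in $E$ satisfies any finitely many of the
conditions $\lim_{n\to\omega}\|e_n\|_2=0$, $[e,b_j]=0$ and $(1-e)x_j=0$ to any
desired accuracy. Apply (F5), with $X_n$ the set of positive contractions of $A$.
\end{proof}

\section{The swindle}\label{s:swindle}

For maps $\alpha,\beta$ from $A$ into matrix algebras over $A_\omega$, we write
$\alpha\oplus\beta$ for the map $a\mapsto\diag(\alpha(a),\beta(a))$.

\begin{lemma}\label{swindle}
Let $\alpha,\beta\colon A\to A_\omega$ be c.p.c.\ maps with $q\alpha=q\beta$. Let
$N\ge1$, put $t_j=1-j/N$, and define
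\[
 \gamma=\bigoplus_{j=1}^N t_j(\beta\oplus\alpha)\colon A\to M_{2N}(A_\omega).
\]
Then there is a unitary $W\in1+M_{2N+1}(J)$ with
\[
 \|W(\alpha\oplus\gamma)(a)W^*-(\beta\oplus\gamma)(a)\|\le2\|a\|/N
 \qquad(a\in A).
\]
\end{lemma}

\begin{proof}
Let $e_0$ be given by Lemma~\ref{unit} for $\mathrm C^*(\alpha(A),\beta(A))$, and
consider the unitary
\[
 U_0=\begin{pmatrix}(1-e_0)^{1/2}&-e_0^{1/2}\\ e_0^{1/2}&(1-e_0)^{1/2}\end{pmatrix}
 \in1+M_2(J).
\]
The element $e_0$ commutes with $\alpha(a)$ and $\beta(a)$, and
$(1-e_0)^{1/2}(\alpha(a)-\beta(a))=0$. Hence
$U_0(\alpha\oplus\beta)(a)=(\beta\oplus\alpha)(a)U_0$. So the direct sum $U$ of
$N$ copies of $U_0$ conjugates $\gamma'=\bigoplus_{j=1}^Nt_j(\alpha\oplus\beta)$
to $\gamma$.

Since $t_0=1$ and $t_N=0$, we have
\begin{align*}
 \alpha\oplus\gamma&=\diag(t_0\alpha,\ t_1\beta,\ t_1\alpha,\ t_2\beta,\ \dots,\
   t_{N-1}\alpha,\ t_N\beta,\ 0),\\
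 \gamma'\oplus0&=\diag(t_1\alpha,\ t_1\beta,\ t_2\alpha,\ t_2\beta,\ \dots,\
   t_N\alpha,\ t_N\beta,\ 0).
\end{align*}
These maps differ by at most $1/N$ in norm. By symmetry, so do
$\beta\oplus\gamma'$ and $\gamma\oplus0$. The chain
\[
 \alpha\oplus\gamma\ \approx\ \gamma'\oplus0\
 \xrightarrow{\ \mathrm{Ad}(U\oplus1)\ }\ \gamma\oplus0\ \approx\
 \beta\oplus\gamma'\
 \xrightarrow{\ \mathrm{Ad}(1\oplus U)\ }\ \beta\oplus\gamma
\]
shows that $W=(1\oplus U)(U\oplus1)$ has the required property.
\end{proof}

\section{Absorbing the extra summand}\label{s:absorb}

We now show that the map $a\mapsto ha$ contains a copy of any order zero map
$\gamma$, once $\gamma$ is cut down by an element of $J$. The first lemma is our
only use of strict comparison.

\begin{lemma}\label{compare}
Let $y\in A_\omega$ be positive with $q(y)$ not invertible. Let $e\in J$ be a
positive contraction and let $m\ge1$. Then there is a row
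$R\in M_{1,m}(A_\omega)$ with $R^*R=e1_m$ and $yR=0$.
\end{lemma}

\begin{proof}
Represent $y$ by positive elements $y_n$ and $e$ by positive contractions $e_n$.
Let $0<\delta<1$ and put $b_n=(\delta-y_n)_+$. As $0$ is in the spectrum of
$q(y)$, we have $(\delta-y)_+\notin J$. Hence
\[
 \lim_{n\to\omega}d_\tau(b_n)\ge\lim_{n\to\omega}\tau(b_n^2)>0,
 \qquad
 \lim_{n\to\omega}d_\tau\big((e_n-\delta)_+1_m\big)
 \le\frac m\delta\lim_{n\to\omega}\tau(e_n)=0.
\]
For $\omega$-almost all $n$, strict comparison therefore gives $r_n\in M_m(A)$
with
\[
 \|r_n^*(b_n\oplus0)r_n-(e_n-\delta)_+1_m\|<\delta.
\]
For these $n$, let $R_n$ be the first row of $(b_n^{1/2}\oplus0)r_n$. Then
$\|R_n^*R_n-e_n1_m\|<2\delta$, so $\|R_n\|\le2$. Since
$y_n^2b_n\le\delta^2b_n$, we also have $\|y_nR_n\|\le2\delta$. As $\delta$ is
arbitrary, (F5) applied to rows of norm at most $2$ gives $R$.
\end{proof}

Fix a pure state $\varphi$ of $A$ and use the notation of (F2). Let $(x_j)$ be
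dense in the unit ball of $L$, and put $z=\sum_j2^{-j}x_j^*x_j$. Then $z\ge0$ and
$\varphi(z)=0$, so $z$ is not invertible. If a row $R$ over $A_\omega$ satisfies
$zR=0$, then $x_jR=0$ for all $j$, so $LR=0$. Since $a-\varphi(a)1\in L+L^*$ for
every $a\in A$, we obtain
\begin{equation}\label{excise}
 zR=0\quad\Longrightarrow\quad R^*aR=\varphi(a)R^*R\quad\text{for all }a\in A.
\end{equation}

\begin{lemma}\label{nuclear}
The identity of $A$ is a point-norm limit of unital maps of the form
\[
 \Theta(a)=\sum_{i,j=1}^p\varphi(d_i^*ad_j)\,c_i^*c_j,\qquad c_i,d_i\in A.
\]
\end{lemma}

\begin{proof}
By (F6) it suffices to approximate $\sigma\mu$, where $\mu\colon A\to M_k$ and
$\sigma\colon M_k\to A$ are u.c.p. Let $(c_{li})\in M_k(A)$ be the square root of
the positive matrix obtained by applying $\sigma$ to the matrix units. Then
$\sigma(x)=\sum_{l,i,j}x_{ij}c_{li}^*c_{lj}$. Put $p=k^2$ and
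$\nu=1_k\otimes\mu\colon A\to M_p$. After relabelling the $c_{li}$ as
$c_1,\dots,c_p$, we get
\[
 \sigma\mu(a)=\sum_{i,j=1}^p\nu(a)_{ij}\,c_i^*c_j,\qquad\sum_{i=1}^pc_i^*c_i=1.
\]
As $A$ is simple, unital and infinite-dimensional, $\pi$ is faithful and $\pi(A)$
contains no non-zero compact operator. By (F3), $\nu$ is a point-norm limit of
maps $a\mapsto(\langle\pi(a)\eta_j,\eta_i\rangle)_{i,j}$ with
$\eta_1,\dots,\eta_p\in H$ orthonormal. By (F2), $\eta_i=\pi(d_i)\xi$ for some
$d_i\in A$. Then $\langle\pi(a)\eta_j,\eta_i\rangle=\varphi(d_i^*ad_j)$, and
orthonormality gives $\Theta(1)=1$.
\end{proof}

\begin{lemma}\label{absorb}
Let $h$ be as in Theorem~\ref{unique}, and let $\gamma\colon A\to M_m(A_\omega)$
be c.p.c.\ order zero. Let $e\in J$ be a positive contraction that commutes with
$A$ and with $\gamma(A)$. For every finite set $F\subset A$ of contractions and
every $\eps>0$ there is a row $S\in M_{1,m}(A_\omega)$ with
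\[
 S^*S=e1_m,\qquad eS=0,\qquad\|haS-S\gamma(a)\|\le\eps\quad(a\in F).
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps^2/4$. Choose $\Theta$ as in Lemma~\ref{nuclear} with
$\|\Theta(a)-a\|\le\delta$ and $\|\Theta(a^*a)-a^*a\|\le\delta$ for $a\in F$. Let
$T=\{0,1/\ell,\dots,1\}$, and let $(g_t)_{t\in T}$ be the piecewise linear hat
functions on $[0,1]$ with nodes $T$. Thus $g_t(t)=1$ and $g_t$ vanishes on
$T\setminus\{t\}$. Taking $\ell$ large, we have
\[
 \sum_tg_t=1,\qquad\sum_ttg_t=\iota,\qquad
 \Big\|\sum_tt^2g_t-\iota^2\Big\|\le\delta.
\]

Consider the unital $*$-homomorphism $C([0,1],A)\to A_\omega/J$ given by
$f\otimes a\mapsto q(f(h)a)$. Since $A$ is simple, every non-zero ideal of
$C([0,1],A)$ contains a non-zero element $f\otimes1$. Since $q(h)$ has spectrum
$[0,1]$, the map is therefore injective. The function $s\mapsto z+|s-t|1$ is not
invertible in $C([0,1],A)$, so $q(z+|h-t|)$ is not invertible.

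For each $t\in T$, apply Lemma~\ref{compare} to $y=z+|h-t|+e$ to get a row $R_t$
with $R_t^*R_t=e1_m$ and $yR_t=0$. The three summands of $y$ are positive, so
\[
 zR_t=0,\qquad hR_t=tR_t,\qquad eR_t=0.
\]
For $a\in A$ and $s,t\in T$ we have $sR_s^*aR_t=R_s^*haR_t=tR_s^*aR_t$. Together
with \eqref{excise}, this gives
\begin{equation}\label{orth}
 R_s^*aR_t=0\quad(s\ne t),\qquad R_t^*aR_t=\varphi(a)\,e1_m.
\end{equation}

With $\hat\gamma$ as in (F1), define
\[
 S=R_0\,g_0(\gamma(1))^{1/2}
 +\sum_{t\in T\setminus\{0\}}\ \sum_{i=1}^p
 d_iR_t\,\hat\gamma(g_t^{1/2}\otimes c_i).
\]
Then $eS=0$, because $e$ commutes with each $d_i$. Also $e$ commutes with the
range of $\hat\gamma$, and $f(h)d_iR_t=f(t)d_iR_t$ for $f\in C[0,1]$. So
\eqref{orth} gives, for $f\in C[0,1]$ and $a\in A$,
\[
 S^*f(h)aS=e\Big(f(0)\varphi(a)\,g_0(\gamma(1))
 +\sum_{t\ne0}f(t)\,\hat\gamma(g_t\otimes\Theta(a))\Big).
\]
Taking $f=1$ and $a=1$ gives $S^*S=e\sum_tg_t(\gamma(1))=e1_m$. Taking $f=\iota$
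and $f=\iota^2$, and using
$\hat\gamma(\iota^2\otimes a^*a)=\gamma(a)^*\gamma(a)$, gives for $a\in F$
\[
 \|S^*haS-e\gamma(a)\|\le\delta,\qquad
 \|S^*h^2a^*aS-e\gamma(a)^*\gamma(a)\|\le2\delta.
\]
Finally, $(haS-S\gamma(a))^*(haS-S\gamma(a))$ equals
\[
 S^*h^2a^*aS-(S^*haS)^*\gamma(a)-\gamma(a)^*(S^*haS)+e\gamma(a)^*\gamma(a),
\]
which has norm at most $4\delta=\eps^2$.
\end{proof}

\section{Proof of Theorem~\ref{unique}}\label{s:unique}

We may assume that $F=F^*$ consists of contractions. Put $\alpha(a)=ha$; this is a
c.p.c.\ order zero map with $q\alpha=q\beta$. Choose $N>6/\eps$, and take $\gamma$
and $W$ from Lemma~\ref{swindle}. Then $\gamma$ is c.p.c.\ order zero. Put
$X=W-1\in M_{2N+1}(J)$.

Apply Lemma~\ref{unit} to the $\mathrm C^*$-algebra generated by $A$, $h$,
$\beta(A)$ and the entries of $X$. The resulting $e\in J$ commutes with all of
these, and
\[
 eX=X,\qquad e\,(\beta(a)-\alpha(a))=\beta(a)-\alpha(a)\quad(a\in A).
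\]
Let $S$ be given by Lemma~\ref{absorb} for $\gamma$, $e$, $F$ and the tolerance
$1/N$. Define
\[
 V=\begin{pmatrix}e^{1/2}&S\end{pmatrix}\in M_{1,2N+1}(A_\omega),\qquad
 u=1+VXV^*\in1+J.
\]
Since $eS=0$ and $S^*S=e1_{2N}$, we have $V^*V=e1_{2N+1}$. In particular
$\|V\|\le1$. As $eX=X$ and $W$ is unitary,
\[
 u^*u=1+V(X+X^*+X^*X)V^*=1,
\]
and likewise $uu^*=1$.

Fix $a\in F$, and write $P=(\alpha\oplus\gamma)(a)$ and
$Q=(\beta\oplus\gamma)(a)$. We have
$(\beta(a)-\alpha(a))S=(\beta(a)-\alpha(a))eS=0$. So the estimate of
Lemma~\ref{absorb}, applied to $a$ and to $a^*$, gives
\[
 \|\beta(a)V-VQ\|\le1/N,\qquad\|V^*\alpha(a)-PV^*\|\le1/N.
\]
Moreover $V(Q-P)V^*=e^{1/2}(\beta(a)-\alpha(a))e^{1/2}=\beta(a)-\alpha(a)$. Since
$\|X\|\le2$, the following holds with an error of norm at most $4/N$:
\begin{align*}
 \beta(a)u-u\alpha(a)
 &=\beta(a)-\alpha(a)+\beta(a)VXV^*-VXV^*\alpha(a)\\
 &\approx V(Q-P+QX-XP)V^*\\
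 &=V(QW-WP)V^*.
\end{align*}
By Lemma~\ref{swindle}, $\|QW-WP\|\le2/N$. Hence
$\|u^*\beta(a)u-ha\|\le6/N<\eps$. \qed

\section{Proof of Theorem~\ref{main}}\label{s:main}

Assume that $A$ is quasidiagonal, and let $\rho_n\colon A\to M_{k_n}$ be as in
(F6).

\medskip\noindent
\textbf{Step 1: matrix models in $\cM$.}
We claim that there are unital $*$-homomorphisms $\theta_n\colon M_{k_n}\to\cM$
with
\begin{equation}\label{model}
 \lim_{n\to\omega}\|\theta_n\rho_n(a)-a\|_2=0\qquad(a\in A).
\end{equation}
Start with arbitrary unital $*$-homomorphisms $\theta_n$. Then
$\kappa(a)=(\theta_n\rho_n(a))_n$ defines a unital $*$-homomorphism
$A\to\cM^\omega$. It preserves the trace because $\tau$ is unique, so it extends
to a trace-preserving $*$-homomorphism $\kappa\colon\cM\to\cM^\omega$.

Any two unital embeddings of a matrix algebra in a II$_1$ factor are unitarily
equivalent. So for each matrix subalgebra $B$ in (F4) there is a unitary
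$v\in\cM^\omega$ with $v\kappa(b)v^*=b$ for $b\in B$. It satisfies
$\|v\kappa(a)v^*-a\|_2\le2\inf_{b\in B}\|a-b\|_2$ for $a\in A$. By (F4), (F5) and
the separability of $A$, there are unitaries $v_n\in\cM$ with
$\lim_{n\to\omega}\|v_n\theta_n\rho_n(a)v_n^*-a\|_2=0$ for all $a\in A$. Replacing
$\theta_n$ by $v_n\theta_n(\cdot)v_n^*$ proves the claim.

\medskip\noindent
\textbf{Step 2: the two colours.}
The algebra $\cM\cap\theta_n(M_{k_n})'$ is a II$_1$ factor, so it contains a
positive contraction $w_n$ whose spectral distribution is Lebesgue measure on
$[0,1]$. The element $w=(w_n)\in\cM^\omega$ has spectrum $[0,1]$, and it commutes
with $A$ by \eqref{model}.

Lift $w$ to a positive contraction $b\in A_\omega$. Let $e$ be given by
Lemma~\ref{unit} for $\mathrm C^*(A,b)$, and put $h_0=(1-e)b$. This is a positive
contraction with $q(h_0)=w$. For $a\in A$ we have $[b,a]\in J$, so
$[h_0,a]=(1-e)[b,a]=0$. Thus $h_0$ and $h_1=1-h_0$ both satisfy the hypothesis on
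$h$ in Theorem~\ref{unique}.

\medskip\noindent
\textbf{Step 3: matrix models in $A$.}
Put $w_{0,n}=w_n$ and $w_{1,n}=1-w_n$. For fixed $i$ and $n$, the map
$x\mapsto w_{i,n}\theta_n(x)$ from $M_{k_n}$ to $\cM\subset\cM^\omega$ is c.p.c.\
order zero. By (F1) it has a c.p.c.\ order zero lift along
$\ell^\infty(A)\to\cM^\omega$. As $M_{k_n}$ is finite-dimensional, a suitable
coordinate of the lift is a c.p.c.\ order zero map
$\psi_{i,n}\colon M_{k_n}\to A$ with
\[
 \|\psi_{i,n}(x)-w_{i,n}\theta_n(x)\|_2\le\|x\|/n\qquad(x\in M_{k_n}).
\]
Define c.p.c.\ maps $\beta_i\colon A\to A_\omega$ by
$\beta_i(a)=(\psi_{i,n}\rho_n(a))_n$. By \eqref{model}, $\beta_i(a)-h_ia\in J$.

Each $\beta_i$ has order zero. Indeed, if $a,a'\ge0$ and $aa'=0$, then
$\lim_{n\to\omega}\|\rho_n(a)\rho_n(a')\|=0$. So, up to errors tending to $0$ in
norm along $\omega$, the elements $\rho_n(a)$ and $\rho_n(a')$ are the positive
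and negative parts of $\rho_n(a-a')$. These parts have orthogonal images under
$\psi_{i,n}$.

\medskip\noindent
\textbf{Step 4: conclusion.}
Let $F\subset A$ be a finite set of contractions containing $1$, and let $\eps>0$.
Theorem~\ref{unique} gives unitaries $u_0,u_1\in A_\omega$ with
$\|u_i^*\beta_i(a)u_i-h_ia\|<\eps/2$ for $a\in F$. Represent $u_i$ by unitaries
$u_{i,n}\in A$. Define
\begin{align*}
 \Phi_n&\colon A\to M_{k_n}\oplus M_{k_n},&
 \Phi_n(a)&=\rho_n(a)\oplus\rho_n(a),\\
 \Psi_n&\colon M_{k_n}\oplus M_{k_n}\to A,&
 \Psi_n(x_0\oplus x_1)&=\sum_{i=0,1}u_{i,n}^*\psi_{i,n}(x_i)u_{i,n}.
\end{align*}
The map $\Phi_n$ is c.p.c., and $\Psi_n$ is c.p.c.\ order zero on each summand.
Since $h_0+h_1=1$, there is an $n$ with
\begin{equation}\label{final}
 \|\Psi_n\Phi_n(a)-a\|<\eps\qquad(a\in F).
\end{equation}
As $\Phi_n$ is unital and $1\in F$, we have $\|\Psi_n\|=\|\Psi_n(1)\|<1+\eps$. So
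$\Psi=(1+\eps)^{-1}\Psi_n$ is contractive, and $\|\Psi\Phi_n(a)-a\|<2\eps$ for
$a\in F$. Hence $\dr(A)\le1$. \qed

\section{Without quasidiagonality}

The same argument recovers the corresponding result for nuclear dimension, known
from \cite{MS12,SWW,BBSTWW}. Nuclear dimension at most one is defined like
$\dr(A)\le1$, except that $\Psi$ need only be contractive on each summand
\cite{WZ10}.

\begin{corollary}
A unital, separable, simple, nuclear $\mathrm C^*$-algebra with a unique tracial
state and strict comparison has nuclear dimension at most one.
\end{corollary}

\begin{proof}
We may again assume that $A$ is infinite-dimensional. We replace Step 1, following
the idea of \cite[Proposition 3.2]{SWW}. Let $\theta_n\colon M_{k_n}\to\cM$ be the
inclusions of the matrix algebras in (F4). Let $\mu_n\colon A\to M_{k_n}$ be the
restrictions of the trace-preserving conditional expectations. Then
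$\|\theta_n\mu_n(a)-a\|_2\to0$. So the induced map $\mu$ from $A$ to the norm
ultraproduct $D=\prod_\omega M_{k_n}$ is multiplicative modulo the trace-kernel
ideal $J_D$ of $D$.

Lemma~\ref{unit} holds for $(D,J_D)$ with the same proof. Apply it to
$\mathrm C^*(\mu(A))$ to get $e\in J_D$, represented by positive contractions
$e_n$. Put
\[
 \rho_n(a)=(1-e_n)^{1/2}\mu_n(a)(1-e_n)^{1/2}.
\]
These c.p.c.\ maps satisfy \eqref{model}. If $aa'=0$, then
$\mu(a)\mu(a')\in J_D$, so
$(\rho_n(a)\rho_n(a'))_n=(1-e)^2\mu(a)\mu(a')=0$ in $D$. Steps 2--4, up to and
including \eqref{final}, use no other properties of the $\rho_n$.
\end{proof}

\end{document}
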